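\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Infinite families of exact values of the statistics constant for hypercubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{statistics constant} $\lambda(d,s)$ is the limit, as $n\to\infty$, of the largest possible fraction of $d$-dimensional subcubes of $\{0,1\}^n$ that meet a set $S\subseteq\{0,1\}^n$ in exactly $s$ points. Bodn\'ar and Pikhurko computed it via flag algebras for three pairs $(d,s)$, with blowups of Hamming codes being optimal each time. We prove that, for every $k\ge2$ and all sufficiently large $d$, blowups of the Hamming code of length $2^k-1$ give the exact value of $\lambda(d,2^{d-k})$. For $k=2$ we settle all $d\ge 5$; together with the two known cases, this gives $\lambda(d,2^{d-2})=1-3^{1-d}$ for every $d\ge3$. Our proofs do not use a computer.
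\end{abstract}

\section{Introduction}\label{se:intro}

The \emph{$n$-cube} $Q_n$ has vertex set $\{0,1\}^n$, which we identify with $\Z_2^n$, and its edges join sequences at Hamming distance~1. A \emph{$d$-subcube} consists of the $2^d$ sequences that have prescribed entries outside some set of $d$ coordinates. For a \emph{configuration} $S\subseteq\{0,1\}^n$, let $\Lambda(S,d,s)$ count the $d$-subcubes with exactly $s$ elements of $S$. The \emph{statistics problem} of Alon, Axenovich and Goldwasser~\cite{AAG} is to find the \emph{statistics constant}
\[
 \lambda(d,s):=\lim_{n\to\infty}\ \max_{S\subseteq\{0,1\}^n}\frac{\Lambda(S,d,s)}{\binom nd\,2^{n-d}}.
\]
(By averaging, the maximum does not increase with $n$.) It is a close relative of the hypercube inducibility problem of Goldwasser and Hansen~\cite{GH}. Complementing $S$ shows that $\lambda(d,s)=\lambda(d,2^d-s)$.

It was shown in~\cite{AAG} that $\lambda(d,s)=1$ precisely when $s\in\{0,2^{d-1},2^d\}$. A construction from the same paper gives $\lambda(d,2^{d-k})\ge\pi(d,k)$, where $\pi(d,k)$ is the probability that $d$ independent uniform non-zero vectors of $\Z_2^k$ span $\Z_2^k$. By M\"obius inversion over subspaces,
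\[
 \pi(d,k)=\sum_{r=0}^{k-1}(-1)^r\,2^{\binom r2}\genfrac{[}{]}{0pt}{}{k}{r}_2\left(\frac{2^{k-r}-1}{2^k-1}\right)^d,
\]
where $\genfrac{[}{]}{0pt}{}{k}{r}_2$ is the number of $r$-dimensional subspaces of $\Z_2^k$.

Bodn\'ar and Pikhurko~\cite[Theorem~3]{BP} gave computer-assisted flag algebra proofs that this bound is tight in three cases:
\begin{equation}\label{eq:BP}
 \lambda(3,2)=8/9,\qquad \lambda(4,2)=264/343,\qquad \lambda(4,4)=26/27.
\end{equation}
As far as we know, no other value $\lambda(d,s)<1$ has been determined. Moreover, the explicit upper bound in~\cite[Theorem~1]{AAG} equals 1 when $s=2^{d-k}$ and $d$ is large in terms of~$k$. More recently, Xu~\cite{Xu} and Chao, Xu and Zakharov~\cite{CXZ} studied the version $\lambda^*(d,s)$ in which all affine $d$-subspaces of $\Z_2^n$ are counted. They found, respectively, $\lambda^*(d,2^{d-1})$ and $\lambda^*(d,1)$, and the latter paper gives the asymptotics of $1-\lambda^*(d,s)$ when $s$ is divisible by a large power of~2. Since $\lambda^*\le\lambda$, these results give no upper bounds on~$\lambda$.

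It was suggested in~\cite{BP} that the above construction is a good candidate for other pairs $(d,2^{d-k})$ too. Our first result extends two of the values in~\eqref{eq:BP} to all higher dimensions.

\begin{theorem}\label{th:quarter}
For every $d\ge3$, we have $\lambda(d,2^{d-2})=1-3^{1-d}$.
\end{theorem}

We prove this for $d\ge5$ and take the cases $d=3,4$ from~\eqref{eq:BP}. Our main result deals with every~$k$.

\begin{theorem}\label{th:main}
For every $k\ge2$ there is $d_0$ such that $\lambda(d,2^{d-k})=\pi(d,k)$ for all $d\ge d_0$.
\end{theorem}

For example, $\lambda(d,2^{d-3})=1-(3^d-2)/7^{d-1}$ for all large $d$.

Both proofs start from the second moment of the number of points of $S$ in a random subcube, as does Xu's evaluation of $\lambda^*(d,2^{d-1})$ in~\cite{Xu}. Our estimate of this moment uses that $S$ spans a non-negative number of edges, which is the idea behind Friedman's bound~\cite{Fr} for correlation-immune functions. Our use of the third moment is in the spirit of the bound of Fon-Der-Flaass~\cite{FDF}. The second moment overcounts those subcubes that contain more than $2s$ points, and most of the work goes into controlling this overcount accurately enough for an exact answer.

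\medskip\noindent\textbf{Organisation of the paper.} Section~\ref{se:lower} recalls the construction. Section~\ref{se:upper} sets up the moment identities that are shared by the two upper bounds. Theorems~\ref{th:quarter} and~\ref{th:main} are proved in Sections~\ref{se:quarter} and~\ref{se:main}, which are independent of each other. Open questions are discussed in Section~\ref{se:conclude}.

\section{Lower bounds}\label{se:lower}

Throughout the paper, $k\ge2$ is fixed and
\[
 q:=2^k,\qquad t:=\frac{q-2}{2(q-1)},\qquad t_2:=\frac{3t-1}2=\frac{q-4}{4(q-1)}.
\]
Note that $1/3\le t<1/2$ and $0\le t_2<t^2$.

The following construction comes from~\cite[Proof of Theorem~2]{AAG}; see also~\cite[Section~2]{BP}. Let $n$ be a multiple of $q-1$ and let $v_1,\dots,v_n$ list the non-zero vectors of $\Z_2^k$, each equally often. The \emph{Hamming configuration}
\[
 S^*:=\Big\{x\in\Z_2^n:\ \sum_{i=1}^n x_iv_i=0\Big\}
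\]
is the uniform blowup of the Hamming code of length $q-1$. If the vectors $v_i$ of the free coordinates of a $d$-subcube have rank $r$, then the subcube contains $0$ or $2^{d-r}$ points of $S^*$, and the former is impossible when $r=k$. Letting $n\to\infty$, we get $\lambda(d,2^{d-k})\ge\pi(d,k)$. Since $\pi(d,2)=1-3^{1-d}$, this gives the lower bounds in both theorems.

We will also use that $S^*$ has density $1/q$, spans no edges, and contains exactly $n/(q-1)$ neighbours of each vertex outside it.

\section{Upper bounds}\label{se:upper}

It is convenient to allow a subcube to use a coordinate more than once. A \emph{direction} is one of the $n$ standard basis vectors of $\Z_2^n$. A \emph{$j$-box} is a tuple $C=(x;a_1,\dots,a_j)$ of a vertex and $j$ directions. For a function $g:\Z_2^n\to\mathbb R$, put
\[
 g(C):=2^{-j}\sum_{I\subseteq\{1,\dots,j\}}g(x+a_I),\qquad\text{where } a_I:=\sum_{i\in I}a_i.
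\]
Let $C+y:=(x+y;a_1,\dots,a_j)$ and, for a direction $a$, let $C*a:=(x;a_1,\dots,a_j,a)$. The $i$-th pair of \emph{facets} of $C$ is obtained by deleting $a_i$ from $C$ and from $C+a_i$.

Choose a vertex $x$ and directions $a_1,a_2,\dots$ uniformly and independently. Write
\[
 C_j:=(x;a_1,\dots,a_j),\qquad C_j':=C_j+a_{j+1},\qquad g_j:=g(C_j),\qquad g_j':=g(C_j').
\]
Thus $g_{j+1}=(g_j+g_j')/2$. We use two symmetries freely. The distribution is invariant under permuting the directions, and also under the map $x\mapsto x+a_{j+1}$, which swaps $C_j$ and $C_j'$. We write $\E[Z;\mathcal E]$ for $\E[Z\one_{\mathcal E}]$ and $z_+$ for $\max(z,0)$.

Let $\ip gh:=\E[g(x)h(x)]$. Let $A$ be the operator that averages a function over the neighbours of a vertex, and let $T:=(1+A)/2$. The character $x\mapsto(-1)^{\xi\cdot x}$ is an eigenfunction of $T$ with eigenvalue $z_\xi:=\P(\xi\cdot a_1=0)\in[0,1]$. We have
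\[
 \E[g_j'\,|\,C_j]=(Ag)_j,\qquad \E[g_{j+m}\,|\,C_j]=(T^mg)_j,\qquad \E g_j^2=\E[g_0g_j]=\ip g{T^jg}.
\]

Now take any $n\ge1$ and any $S\subseteq\Z_2^n$. Define
\[
 F:=q\one_S,\qquad G:=F-1,\qquad H:=(T-t)G,\qquad b:=\P(G_d\ne0).
\]
The directions $a_1,\dots,a_d$ are distinct with probability tending to 1 as $n\to\infty$, and conditioned on this $C_d$ is a uniform $d$-subcube. Hence, in order to prove that $\lambda(d,2^{d-k})\le\pi(d,k)$, it is enough to show that
\begin{equation}\label{eq:goal}
 b\ge1-\pi(d,k)\qquad\text{for all $n$ and $S$.}
\end{equation}

Put $\eps:=\ip G1$, $e:=\ip{\one_S}{A\one_S}\ge0$ and $R_j:=\E H_j^2=\ip H{T^jH}$. Then $R_0\ge R_1\ge\dots\ge0$. Directly from the definitions,
\begin{equation}\label{eq:AF}
 G^2=q-1+(q-2)G,\qquad AG=(2t-1)G+2H,\qquad AF=\frac{q-F}{q-1}+2H.
\end{equation}
In particular, $H=AF/2\ge0$ on $S$, and
\begin{equation}\label{eq:H}
 \ip H1=(1-t)\eps,\qquad \ip HF=q^2e/2.
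\end{equation}

Let $d\ge2$. Substituting $T$ for $z$ in the identity
\[
 z^d=t^d+dt^{d-1}(z-t)+(z-t)^2\sum_{i=0}^{d-2}(i+1)t^iz^{d-2-i},
\]
we obtain from~\eqref{eq:AF} and~\eqref{eq:H} that
\begin{equation}\label{eq:second}
 \E G_d^2=(q-1)t^d+\big((q-2)t-d(1-t)\big)t^{d-1}\eps+\frac{dq^2t^{d-1}}2\,e+X,
\end{equation}
where
\[
 X:=\sum_{i=0}^{d-2}(i+1)\,t^iR_{d-2-i}.
\]
The term with $\eps$ can have either sign, and we will control it via the third moment. Let $P:=(4t-1+A)/4$. This operator has norm at most $t$ on both $L^2$ and $L^\infty$, and it satisfies $P1=t$ and $PG=t_2G+H/2$.

\begin{lemma}\label{lm:third}
For every $j\ge0$, we have $\E G_{j+1}^3=t_2\,\E G_j^3+\frac32\,\E[H_jG_j^2]$ and
\[
 \E[H_jG_j^2]=\ip{P^jH}{G^2}+\sum_{i=0}^{j-1}\E\big[(P^iH)_{j-1-i}\,H_{j-1-i}\,G_{j-1-i}\big].
\]
The $i$-th summand is at most $(q-1)t^iR_{j-1-i}$ in absolute value.
\end{lemma}

\begin{proof}
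By symmetry, $\E G_{j+1}^3=\frac14\E G_j^3+\frac34\E[G_j^2(AG)_j]$, so the first identity follows from~\eqref{eq:AF}. Similarly, for any function $g$,
\[
 \E[g_{j+1}G_{j+1}^2]=\tfrac14\,\E\big[g_j(G_j+G_j')^2\big]=\E[(Pg)_jG_j^2]+\E[g_jH_jG_j].
\]
Iterating this gives the second identity. The last claim follows from the Cauchy--Schwarz inequality, since $|G|\le q-1$ and $\E(P^iH)_l^2\le t^{2i}R_l$ for all $l$.
\end{proof}

\section{Statistics constant for $s=2^{d-2}$}\label{se:quarter}

In this section $q=4$, $t=1/3$ and $t_2=0$. We need the following inequality, which bounds a correlation with $H_j$ in terms of $R_{j-1}$ rather than $R_j$.

\begin{lemma}\label{lm:CS}
Let $j\ge1$ and let $v,v'$ be the values of some real function on $j$-boxes at $C_j$ and $C_j'$. Then $2\,\E[vH_j]\le R_{j-1}+\frac12\E[v^2+vv']$.
\end{lemma}

\begin{proof}
Fix $a_1,\dots,a_j$ and expand $v$ and $H_j$, as functions of $x$, in the characters. The coefficient of $H_j$ at $\xi$ is $\widehat H(\xi)$ if $\xi\cdot a_1=\dots=\xi\cdot a_j=0$, and is $0$ otherwise. In the former case $z_\xi>0$ and
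\[
 2\,\widehat v(\xi)\widehat H(\xi)\le \widehat H(\xi)^2/z_\xi+z_\xi\,\widehat v(\xi)^2.
\]
This case has probability $z_\xi^j$. Summing over $\xi$ and averaging over the directions, we get $2\,\E[vH_j]\le\ip H{T^{j-1}H}+\E\ip v{Tv}$, as required.
\end{proof}

\begin{lemma}\label{lm:dense}
For every $d\ge2$, we have
\[
 \E(G_d^2-1)_+\le R_{d-2}+2\sum_{i=1}^{d-2}3^{-i}R_{d-2-i}+4\cdot3^{2-d}e.
\]
\end{lemma}

\begin{proof}
Let $u_j:=(G_j-1)_+\in[0,2]$ and $\Psi_j:=\E[u_j+u_j^2]$. Note that $(G_j^2-1)_+=2u_j+u_j^2$ and $\Psi_1=6e$. So it suffices to prove that, for every $j\ge1$,
\begin{align}
 \E[2u_{j+1}+u_{j+1}^2]&\le\tfrac23\Psi_j+R_{j-1},\label{eq:step1}\\
 \Psi_{j+1}&\le\tfrac13\Psi_j+R_{j-1}.\label{eq:step2}
\end{align}

Fix $j$. Let $u:=u_j$ and $m:=\min(F_j,2)/2$, so that $F_j=2m+u$. Primes denote the same quantities evaluated at $C_j'$. We claim that
\[
 2u_{j+1}\le um'+u'm\qquad\text{and}\qquad 4u_{j+1}^2\le u^2m'+u'^2m+2uu'.
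\]
These are equalities if $u,u'$ are both positive or both zero. If, say, $u>0=u'$, then $2u_{j+1}=(u-2(1-m'))_+\le um'$, which implies both inequalities. With $p:=\E[m'\,|\,C_j]\in[0,1]$, it follows that
\begin{equation}\label{eq:u}
 \E u_{j+1}\le\E[up],\qquad \E u_{j+1}^2\le\tfrac12\E[u^2p+uu'].
\end{equation}
If $u>0$, then~\eqref{eq:AF} gives $H_j=p-\frac13+\frac u6+\frac12\E[u'\,|\,C_j]$. Hence, if $v$ is any function of $C_j$ with $v\in\{0,u\}$, Lemma~\ref{lm:CS} yields
\begin{equation}\label{eq:v}
 R_{j-1}\ge\E\big[2v(p-\tfrac13)-\tfrac16v^2+vu'-\tfrac12vv'\big].
\end{equation}
Taking $v:=u$ and using~\eqref{eq:u}, we get
\[
 \E[2u_{j+1}+u_{j+1}^2]-R_{j-1}\le\E\big[\tfrac23u+(\tfrac p2+\tfrac16)u^2\big]\le\tfrac23\Psi_j,
\]
which is~\eqref{eq:step1}.

Next, take $v:=u\one_{\{p\ge1/3\}}$ and $w:=u-v$. By symmetry, $\E[\frac12uu'-vu'+\frac12vv']=\frac12\E[ww']$. Also, $ww'\le(w^2m'+w'^2m)/2$ because $m=m'=1$ whenever $ww'>0$; thus $\E[ww']\le\E[w^2p]$. Now~\eqref{eq:u} and~\eqref{eq:v} give
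\[
 \Psi_{j+1}-\tfrac13\Psi_j-R_{j-1}\le\E\big[(p-\tfrac13)(\tfrac12v^2-v)\big]+\E\big[(p-\tfrac13)(w+w^2)\big].
\]
Both terms are non-positive by the choice of $v$ and since $0\le v\le2$. This proves~\eqref{eq:step2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:quarter}]
In view of~\eqref{eq:BP} and~\eqref{eq:goal}, we have to show that $b\ge3^{1-d}$ for $d\ge5$.

Apply Lemma~\ref{lm:third} with $j=d-1$. Since $G^2=3+2G$ and $PG=H/2$, we have
\[
 \ip{P^{d-1}H}{G^2}=2\cdot3^{1-d}\eps+\ip{P^{d-2}H}H.
\]
The last inner product and the summand with $i=d-2$ add up to $\ip{P^{d-2}H}{HF}$. This is at most $16\cdot3^{2-d}e$, because $|H|\le2$, $HF\ge0$ and $\ip HF=8e$. Therefore
\begin{equation}\label{eq:cube}
 \E G_d^3\le3^{2-d}\eps+24\cdot3^{2-d}e+\frac92\sum_{i=0}^{d-2}3^{-i}R_{d-2-i}.
\end{equation}

Let $c:=2(d-1)/(3^d-9)$; note that $0<c\le4/117$. Every $y\in[-1,3]$ satisfies
\[
 \one_{\{y\ne0\}}\ge y^2+c(y-y^3)-(1-c)(y^2-1)_+,
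\]
as can be seen from the factorisation $1-y^2-c(y-y^3)=(1-y^2)(1-cy)$. Put $y=G_d$, take expectations, and use $\E G_d=\eps$ together with~\eqref{eq:second}, \eqref{eq:cube} and Lemma~\ref{lm:dense}. The coefficient of $\eps$ is $-2(d-1)3^{-d}+c(1-3^{2-d})=0$, so
\[
 b-3^{1-d}\ge3^{2-d}\Big(\frac{8d}3-4-20c\Big)e+\sum_{i=0}^{d-2}\gamma_i\,3^{-i}R_{d-2-i},
\]
where $\gamma_0:=-7c/2$ and $\gamma_i:=i-1-5c/2$ for $i\ge1$. The coefficient of $e$ is positive, and $\gamma_i$ is negative only for $i\le1$. Since $R_j$ is non-increasing and $d-2\ge3$, the last sum is at least
\[
 R_{d-3}\sum_{i=0}^3\gamma_i\,3^{-i}=\frac{5-127c}{27}\,R_{d-3}\ge0.\qedhere
\]
\end{proof}

\section{Statistics constant for $s=2^{d-k}$}\label{se:main}

Here $k\ge2$ is arbitrary and $d$ is large in terms of $k$. Unless indicated otherwise, the constants in $O(\cdot)$ depend only on $k$, while $o(\cdot)$ refers to $d\to\infty$. \emph{All estimates are uniform in $n$ and $S$.} Define
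\[
 \sigma:=X+\frac{dq^2t^{d-1}}2\,e+\E\big[1-G_d^2;\ 0<|G_d|<1\big],\qquad \Phi:=\E(G_d^2-1)_+.
\]
Then~\eqref{eq:second} becomes
\begin{equation}\label{eq:b}
 b=(q-1)t^d+\sigma-\Phi+o(|\eps|).
\end{equation}
The three terms of $\sigma$ are non-negative. Hence $e=O(t^{-d}\sigma)$ and
\begin{equation}\label{eq:R}
 R_j\le t^{j-d}\sigma\quad(0\le j\le d),\qquad\quad R_{d-\ell}\le\frac{t^{-\ell}\sigma}{\ell-1}\quad(2\le\ell\le d).
\end{equation}

For the Hamming configuration we have $H=0$ and $\eps=e=0$, while $F_d$ always lies in $\Omega:=\{0,1,2,4,\dots,q\}$; thus $\sigma=0$. Writing $\E^*$ for the expectation when $S=S^*$, and $\Phi^*$ for the corresponding value of $\Phi$, we get
\begin{equation}\label{eq:bstar}
 1-\pi(d,k)=(q-1)t^d-\Phi^*.
\end{equation}
We will show that $|\eps|=O(\sigma)$ and that $\Phi-\Phi^*$ is at most a fixed fraction, smaller than 1, of $\sigma$.

We use that $d$ is large mainly through Parseval's identity for the function $I\mapsto F(x+a_I)$, whose variance is at most $q^2/4$. It implies that every box satisfies
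\begin{equation}\label{eq:Parseval}
 \sum_i\big(F(D_i)-F(D_i')\big)^2\le q^2,
\end{equation}
where $D_i,D_i'$ is its $i$-th pair of facets.

In the Hamming configuration, $F_j$ and $F_j'$ are equal unless one of them is zero. We measure the failure of this property by
\[
 \kappa(z,z'):=\min(z,z')\,(z-z')^2,\qquad K_j:=\E\,\kappa(F_j,F_j').
\]
Also, let $\Delta(1):=0$ and, for $z\ne1$, let $\Delta(z)$ be the distance from $z$ to $\{0,2,4,8,\dots\}$. On $[0,q]$, this is at least the distance from $z$ to $\Omega$.

\begin{lemma}\label{lm:Delta}
We have $\E\,\Delta(F_j)=O(\sigma)$ for $d\le j\le d+2$, and $K_d+K_{d+1}=O(\sigma)$.
\end{lemma}

\begin{proof}
Let $\Delta_j(M):=\E[\Delta(F_j);\,F_j\le M]$. The last term of $\sigma$ shows that $\Delta_d(2)\le\sigma$.

Let $j\ge d$ and take a $(j+1)$-box on which $F$ has value $z\in(0,2)\setminus\{1\}$. By~\eqref{eq:Parseval}, at least half of its pairs of facets have values $z\pm h$ with $0\le h\le1/10$. In each such pair, one value $z'$ satisfies $z'\le2$ and $\Delta(z')\ge\frac25\Delta(z)$. Indeed, we can take $z+h$ if $z\le1/2$, take $z-h$ if $z\ge3/2$, and take a value different from 1 otherwise. As a random facet of $C_{j+1}$ is distributed as $C_j$, we get $\Delta_{j+1}(2)\le10\Delta_j(2)$. Thus $\Delta_j(2)=O(\sigma)$ for $d\le j\le d+k+2$.

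Now let $M\ge2$ and suppose that $2<F_j\le2M-1$ and $H_j\le1/(4q)$. By~\eqref{eq:AF}, we have $(AF)_j\le1-1/(2q)$. So $F_j'<1$ with conditional probability at least $1/(2q)$. In that case $1<F_{j+1}\le M$ and $F_j=2F_{j+1}-F_j'$, which gives $\Delta(F_j)\le2\Delta(F_{j+1})+\Delta(F_j')$. Since $\P(H_j>1/(4q))\le16q^2R_j=O(\sigma)$, we conclude that
\[
 \Delta_j(2M-1)=O\big(\sigma+\Delta_j(2)+\Delta_{j+1}(M)\big).
\]
By induction on $i\le k$, we have $\Delta_j(2^i+1)=O(\sigma)$ for $d\le j\le d+k+2-i$. The case $i=k$ is the first claim.

The second claim follows since, for $z,z'\in[0,q]$,
\[
 \kappa(z,z')=O\big(\Delta(z)+\Delta(z')+\Delta(\tfrac{z+z'}2)\big).
\]
To check this, we may assume that the sum on the right is less than $1/10$. Then the points $y,y',y''$ of $\Omega$ nearest to $z,z',(z+z')/2$ satisfy $y+y'=2y''$. This forces $y=y'$ or $yy'=0$, that is, $\kappa(y,y')=0$. It remains to note that $\kappa$ is Lipschitz.
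\end{proof}

\begin{lemma}\label{lm:K}
For $0\le m\le d$, we have $K_{d-m}=O(t^{-2m}\sigma)$.
\end{lemma}

\begin{proof}
Let $j:=d-m$ and $U:=(T^m-t^m)G=\sum_{i<m}t^iT^{m-1-i}H$. By~\eqref{eq:R},
\[
 \E(T^{m-1-i}H)_j^2=R_{j+2(m-1-i)}\le R_{d-1-i}\le t^{-1-i}\sigma.
\]
So $\E U_j^2=O(\sigma)$ by the triangle inequality in $L^2$. With $a:=a_{d+1}$, we have
\[
 t^m\big(F(C_j)-F(C_j+a)\big)=\E\big[F_d-F_d'\,\big|\,C_j,a\big]-U(C_j)+U(C_j+a).
\]
Square this, multiply by $W:=\min(F(C_j),F(C_j+a))$ and take expectations. Jensen's inequality gives
\[
 t^{2m}K_j\le2\,\E\big[W(F_d-F_d')^2\big]+O(\sigma).
\]
The maps $x\mapsto x+a_I$ with $I\subseteq\{j+1,\dots,d\}$ preserve the distribution, as well as $F_d$ and $F_d'$. The average of $W$ over these maps is at most $\min(F_d,F_d')$. So the last expectation is at most $K_d=O(\sigma)$.
\end{proof}

Call a box $C$ \emph{$\alpha$-thin} if $F(C)\ge2$ and $(AF)(C)\le\alpha F(C)$. The next lemma says that thin boxes carry only a small part of the errors present in lower dimensions.

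\begin{lemma}\label{lm:thin}
Let $0<\alpha<\beta$ and $\ell\ge1$, and let $j$ be sufficiently large in terms of $k,\alpha,\beta,\ell$. Let $\mathcal T$ be the event that at least one of $C_j,C_j',C_{j+1}$ is $\alpha$-thin. Then
\[
 \E[H_j^2+H_j'^2;\mathcal T]\le12\,\beta^\ell R_{j-\ell},\qquad \E[\kappa(F_j,F_j');\mathcal T]\le24q^2\beta^\ell K_{j-\ell}.
\]
\end{lemma}

\begin{proof}
Choose $\zeta\in(0,1/4)$ with $\alpha z+\zeta\le\beta(z-3\zeta)$ for all $z\ge2$. Let $a:=a_{j+1}$ and $L:=\{j-\ell+1,\dots,j\}$. For $I\subseteq L$, let $D_I:=C_{j-\ell}+a_I$. Let $\mathcal F\subseteq\mathcal T$ be the event that, in addition,
\[
 |g(D_I)-g_j|\le\zeta\quad\text{and}\quad|g(D_I+a)-g_j'|\le\zeta\qquad\text{for all $I\subseteq L$ and $g\in\{F,AF\}$.}
\]
The variance of $g(D_I)$ over $I\subseteq L$ is the Fourier weight that the function $I\mapsto g(x+a_I)$, $I\subseteq\{1,\dots,j\}$, has on the non-empty subsets of $L$. If $a_1,\dots,a_j$ are randomly permuted, then the expectation of this weight is at most $q^2\ell/j$. The same holds for $g(D_I+a)$. So, as $j$ is large, at least half of the permutations of any outcome in $\mathcal T$ belong to $\mathcal F$. The quantities in the lemma are invariant under these permutations. Thus we may replace $\mathcal T$ by $\mathcal F$ at the cost of a factor~2.

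By convexity, $H_j^2+H_j'^2$ is at most the average over $I$ of $H(D_I)^2+H(D_I+a)^2$. On $\mathcal F$, similarly, $\kappa(F_j,F_j')$ is at most $4q^2$ times the average of $\kappa_I:=\kappa(F(D_I),F(D_I+a))$. To see this, assume that $F_j\ge F_j'$, so that $F_j\ge2$. If $F_j'\ge1$, use $\kappa_I\ge\frac12(F(D_I)-F(D_I+a))^2$ and convexity. If $F_j'<1$, use $\kappa_I\ge\frac14F(D_I+a)$.

The event $\mathcal F$ is invariant under the maps $x\mapsto x+a_I$ with $I\subseteq L$, so all sets $I$ contribute as much to the expectation as $I=\emptyset$. Therefore it suffices to prove that
\begin{equation}\label{eq:chain}
 \P(\mathcal F\,|\,C_{j-\ell},a)\le3\beta^\ell.
\end{equation}
Let $(U_i)_{i=j-\ell}^j$ be one of the three sequences $(C_i)$, $(C_i+a)$ and $(C_i*a)$. Suppose that $\mathcal F$ holds and $U_j$ is $\alpha$-thin, and put $z:=F(U_j)$. For $j-\ell\le i<j$, both $F(U_i)$ and $F(U_i+a_{i+1})$ are within $\zeta$ of $z$, while $(AF)(U_i)\le\alpha z+\zeta$. Hence
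\[
 F(U_i+a_{i+1})\ge F(U_i)-2\zeta>0\qquad\text{and}\qquad(AF)(U_i)\le\beta\,(F(U_i)-2\zeta).
\]
By Markov's inequality, this event has probability at most $\beta$ conditioned on $C_i$ and $a$. Exposing $a_{j-\ell+1},\dots,a_j$ one at a time and summing over the three sequences, we get~\eqref{eq:chain}.
\end{proof}

Let $\tau(z):=\frac{q-z}{(q-1)z}$. This function decreases on $(0,q]$ and $\tau(4)=t_2<t^2$. So we can fix $\delta\in(0,1)$ and $\rho$, depending only on $k$, such that
\[
 \tau(4-\delta)+\delta<\rho<t^2.
\]
Call a box $C$ \emph{calm} if $F(C)\ge4-\delta$ and $|H(C)|\le\delta$. By~\eqref{eq:AF}, calm boxes are $(\tau(4-\delta)+\delta)$-thin. Let $\mathcal W$ be the space of twice continuously differentiable functions on $[0,q]$ that vanish on $[0,4-\delta]$. Let $\|w\|$ be the largest absolute value of $w$ and its first two derivatives. For $w\in\mathcal W$, let $w[C]:=w(F(C))$ if $C$ is calm, and $w[C]:=0$ otherwise.

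\begin{lemma}\label{lm:calm}
For every fixed $w\in\mathcal W$, we have $\E\,w[C_d]=\E^*w(F_d)+o(\sigma+|\eps|)$.
\end{lemma}

\begin{proof}
Let $Z_j:=H_j^2+H_j'^2+\kappa(F_j,F_j')$ if at least one of $C_j,C_j',C_{j+1}$ is calm, and $Z_j:=0$ otherwise. Put $\eta_j:=\E Z_j+(R_j\,\E Z_j)^{1/2}$. By~\eqref{eq:R} and Lemma~\ref{lm:K}, we have $\eta_{d-m}=O(t^{-2m}\sigma)$ for all $m\le d$. If $m$ and $\ell$ are fixed and $d$ is large, then Lemma~\ref{lm:thin} gives the better bound $\E Z_{d-m}=O(\rho^\ell t^{-2(m+\ell)}\sigma)$. Since $\rho<t^2$ and $\ell$ is arbitrary, $\eta_{d-m}=o(\sigma)$ for each fixed $m$. As $\sum_m m(\rho/t^2)^m$ converges, it follows that
\begin{equation}\label{eq:eta}
 \sum_{m=1}^d m\rho^m\eta_{d-m}=o(\sigma).
\end{equation}

We now derive recurrences with error terms $\eta_j$. For any $w\in\mathcal W$, define $Jw,v\in\mathcal W$ by $Jw(z):=w(z/2)$ and $v(z):=(w(z)-2w(z/2))/z$. For $z,z'\in[0,q]$, we have
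\begin{align}
 w(\tfrac{z+z'}2)&=Jw(z)+Jw(z')+\tfrac12\big(v(z)z'+v(z')z\big)+O\big(\|w\|\,\kappa(z,z')\big),\label{eq:w1}\\
 w(\tfrac{z+z'}2)&=Jw(z)+Jw(z')+v(z)z'+O\big(\|w\|\,\kappa(z,z')^{1/2}\big).\label{eq:w2}
\end{align}
Indeed, both errors vanish if $z=z'$, if $zz'=0$, or if $\max(z,z')\le3$. Assume that $\max(z,z')>3$. If $\min(z,z')\le1$, then $\kappa(z,z')\ge\min(z,z')$ and both errors are $O(\|w\|\min(z,z'))$. Otherwise $\kappa(z,z')\ge(z-z')^2$. Then the second error is $O(\|w\|\,|z-z'|)$, and the first one, being symmetric in $z$ and $z'$, is $O(\|w\|(z-z')^2)$.

Put $z=F_j$ and $z'=F_j'$. We claim that~\eqref{eq:w1} and~\eqref{eq:w2} stay true if $\kappa$ is replaced by $Z_j$ and the values of $w,Jw,v$ are replaced by their bracket versions on $C_{j+1},C_j,C_j'$. If none of the three boxes is calm, then all terms vanish, so suppose that one is. If $|H_j|,|H_j'|\le\delta$, then also $|H_{j+1}|\le\delta$ and the brackets change nothing. In the remaining case $Z_j>\delta^2$, while all terms are $O(\|w\|)$. This proves the claim.

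Define $E_j(w):=\E\,w[C_j]$ and $B_j(r,w):=\E\big[(A^rH)_j\,w[C_j]\big]$. By symmetry, $B_{j+1}(r,w)=\E\big[(A^rH)_j\,w[C_{j+1}]\big]$. Take the expectation of the bracket version of~\eqref{eq:w1}, and that of~\eqref{eq:w2} multiplied by $(A^rH)_j$. Since $\E[F_j'\,|\,C_j]=\tau(F_j)F_j+2H_j$ when $F_j>0$, we obtain
\begin{align}
 E_{j+1}(w)&=E_j\big(\tau w+2(1-\tau)Jw\big)+2B_j(0,v)+O(\|w\|\eta_j),\label{eq:E}\\
 B_{j+1}(r,w)&=B_j\big(r,\tau w+(1-2\tau)Jw\big)+B_j(r+1,Jw)+O(\|w\|\eta_j).\label{eq:B}
\end{align}
The error in~\eqref{eq:B} includes the term $2\,\E\big[(A^rH)_jH_j\,v[C_j]\big]$. It is estimated by the Cauchy--Schwarz inequality, using $\E(A^rH)_j^2\le R_j$ and $H_j\,v[C_j]=O(\|w\|Z_j^{1/2})$.

Suppose that we apply the substitution for $w$ in either recurrence $m$ times. Since $J^kw=0$, we get $O((m+1)^k)$ non-zero terms. Each is $w(z/2^h)$, for some $h<k$, multiplied by $m$ factors. Each factor is one of $\tau$, $2(1-\tau)$, $1-2\tau$ and $1$, evaluated at $z/2^i$ for some $i\le h$, and $m-h$ of them are of the first type. On the support of the term, these $m-h$ factors lie in $[0,\tau(4-\delta)]$. As $\tau(4-\delta)<\rho$, the norms of all terms add up to $O(\rho^m\|w\|)$. Also, starting from $r=0$, only values $r<k$ occur.

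It remains to consider $j=0$. Let $\theta:=|\eps|+e+R_0=O(|\eps|+t^{-d}\sigma)$. By~\eqref{eq:AF} and~\eqref{eq:H},
\[
 \ip{A^{r+1}H}F=2\ip{A^rH}H+\frac{q(1-t)\eps-\ip{A^rH}F}{q-1},
\]
so $\ip{A^rH}F=O(\theta)$ for $r<k$. Since $w[C_0]=w(q)F_0/q+O(\|w\|H_0^2)$, we get
\[
 E_0(w)=w(q)/q+O(\|w\|\theta),\qquad B_0(r,w)=O(\|w\|\theta).
\]
Iterating~\eqref{eq:B} now shows that $B_j(0,v)=O\big(\|v\|(\rho^j\theta+\sum_{i<j}\rho^{j-i}\eta_i)\big)$ for every $v\in\mathcal W$. Then iterating~\eqref{eq:E} gives
\[
 E_d(w)=w^*+O\Big(\|w\|\Big(d\rho^d\theta+\sum_{m=1}^dm\rho^m\eta_{d-m}\Big)\Big)=w^*+o(\sigma+|\eps|),
\]
where we used~\eqref{eq:eta}, and where $w^*$ depends only on $w$, $k$ and $d$. Taking $S=S^*$, for which $\sigma=\eps=0$ and $H=0$, we see that $w^*=\E^*w(F_d)$.
\end{proof}

\begin{lemma}\label{lm:eps}
We have $|\eps|=O(\sigma)$.
\end{lemma}

\begin{proof}
We compute $\E G_d^3$ in two ways. Let $j<d$. From $P^jG=t_2^jG+\frac12\sum_{i<j}t_2^{j-1-i}P^iH$ and $t_2<t$, together with~\eqref{eq:AF} and~\eqref{eq:H}, we get
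\[
 \ip{P^jH}{G^2}=O\big(t^j(|\eps|+e+R_0)\big)=O(t^j|\eps|+t^{j-d}\sigma).
\]
Also, $\sum_{i<j}t^iR_{j-1-i}\le t^{j-d}X$. So Lemma~\ref{lm:third} gives $\E G_{j+1}^3=t_2\E G_j^3+O(t^j|\eps|+t^{j-d}\sigma)$. Since $\E G_0^3=(q-1)(q-2)+O(|\eps|)$, it follows that
\[
 \E G_d^3=(q-1)(q-2)t_2^d+O(t^d|\eps|+\sigma).
\]
On the other hand, $\E G_d^3-\eps=\E[F_d(F_d-1)(F_d-2)]$. Fix $w\in\mathcal W$ that agrees with $z(z-1)(z-2)$ on $\Omega$. Then $F_d(F_d-1)(F_d-2)=w[C_d]+O(\Delta(F_d)+H_d^2)$. By Lemmas~\ref{lm:Delta} and~\ref{lm:calm},
\[
 \E G_d^3-\eps=\E^*w(F_d)+O(\sigma)+o(|\eps|).
\]
The case $S=S^*$ shows that the main terms of the two formulas coincide. Hence $|\eps|=O(\sigma)+o(|\eps|)$, and the lemma follows.
\end{proof}

Let $\gamma:=1/(4q)$ and call a box $C$ \emph{sticky} if $(AF)(C)\ge F(C)-\gamma$. Let $\mathcal B$ be the set of non-sticky $d$-boxes $C$ such that $F(C)>2$ and, in addition, $F(C)<4-\delta/2$ or $|H(C)|>\delta$.

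\begin{lemma}\label{lm:rest}
We have $\P(C_d\in\mathcal B)=o(\sigma)$.
\end{lemma}

\begin{proof}
Fix $\ell\ge2$, and then $\zeta>0$ sufficiently small in terms of $k$ and $\ell$. Call a $(d+1)$-box $D$ \emph{typical} if $\Delta(F(D))\le\zeta$, $|H(D)|\le\zeta$, and the average of $\kappa(F(D),F(D+a))$ over all directions $a$ is at most $\zeta^4$. By Lemma~\ref{lm:Delta} and since $R_{d+1}\le\sigma$, the box $C_{d+1}$ is atypical with probability $O_\zeta(\sigma)$. By~\eqref{eq:AF}, every typical $D$ with $F(D)>1$ satisfies
\begin{equation}\label{eq:typical}
 F(D)\ge2-\zeta,\qquad(AF)(D)\le2t+3\zeta.
\end{equation}

Call a direction $a$ \emph{exceptional} for a $d$-box $C$ if $F(C)-F(C+a)\ge\gamma/2$ and $C*a$ is atypical. Being typical does not depend on the order of the directions. So~\eqref{eq:Parseval} shows that $a_{d+1}$ is exceptional for $C_d$ with probability $O_\zeta(\sigma/d)$. Thus the $d$-boxes for which the fraction of exceptional directions is at least $\gamma/(2q)$ have total probability $O_\zeta(\sigma/d)$.

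Take any other box $C\in\mathcal B$. As $C$ is not sticky, $F(C)-F(C+a)\ge\gamma/2$ for more than a $\gamma/(2q)$ fraction of the directions $a$. So $D:=C*a$ is typical for some $a$, and it satisfies~\eqref{eq:typical} because $F(C)>2$. For all but a $\zeta$ fraction of the directions $\tilde a$, we have $\kappa(F(D),F(D+\tilde a))\le\zeta^3$, and hence
\[
 F(D+\tilde a)\le\zeta\qquad\text{or}\qquad F(D+\tilde a)\ge2-2\zeta.
\]
By~\eqref{eq:typical}, the second option holds for a fraction at most $(2t+3\zeta)/(2-2\zeta)$. Since $t<1/2$, the first option holds for more than half of all $\tilde a$. Choose such an $\tilde a$ that is not exceptional for $C$. Then $F(C+\tilde a)\le2\zeta$, so $C*\tilde a$ is typical and satisfies~\eqref{eq:typical} as well. Consequently,
\[
 F(C)=2F(C*\tilde a)-F(C+\tilde a)\ge4-4\zeta,\qquad(AF)(C)\le2(AF)(C*\tilde a)\le4t+6\zeta.
\]
Thus $C$ is $\alpha$-thin with $\alpha:=(4t+6\zeta)/(4-4\zeta)<\beta:=t(1+1/\ell)$. Also $F(C)\ge4-\delta/2$, so $|H(C)|>\delta$ by the definition of $\mathcal B$. By Lemma~\ref{lm:thin} and the second bound in~\eqref{eq:R}, such boxes have total probability at most $12\delta^{-2}\beta^\ell R_{d-\ell}=O(\sigma/\ell)$.

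Altogether, $\P(C_d\in\mathcal B)=O_\zeta(\sigma/d)+O(\sigma/\ell)$ for large $d$. As $\ell$ was arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Fix a non-negative $w\in\mathcal W$ with $w(z)=z(z-2)$ for $z\ge4-\delta/2$. Then $\E^*w(F_d)=\Phi^*$. Let $\mathcal S$ be the event that $F_d>2$ and $C_d$ is sticky. Since $\Phi=\E[F_d(F_d-2);\,F_d>2]$, Lemmas~\ref{lm:calm}, \ref{lm:eps} and~\ref{lm:rest} give
\[
 \Phi\le\E\,w[C_d]+q^2\,\P(C_d\in\mathcal B)+\E[G_d^2-1;\mathcal S]=\Phi^*+o(\sigma)+\E[G_d^2-1;\mathcal S].
\]
On $\mathcal S$ we have $H_d=(1-t)G_d-\frac12(F_d-(AF)_d)\ge(1-t)(G_d-\gamma)>0$. As $G_d<q$, this implies
\[
 \frac{H_d^2}{(1-t)^2}\ge G_d^2-\frac12\ge\Big(1+\frac1{2q^2}\Big)(G_d^2-1).
\]
On the other hand,
\[
 \sigma\ge X\ge R_d\sum_{i=0}^{d-2}(i+1)t^i=(1-o(1))\,\frac{\E H_d^2}{(1-t)^2}.
\]
Therefore $\Phi-\Phi^*\le\big(\frac{2q^2}{2q^2+1}+o(1)\big)\sigma$. Subtracting~\eqref{eq:bstar} from~\eqref{eq:b} and using Lemma~\ref{lm:eps}, we conclude that
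\begin{equation}\label{eq:final}
 b-\big(1-\pi(d,k)\big)\ge\Big(\frac1{2q^2+1}-o(1)\Big)\sigma.
\end{equation}
The $o(1)$-term does not depend on $n$ or $S$. So~\eqref{eq:goal} holds for all sufficiently large $d$, which proves the theorem.
\end{proof}

\section{Concluding Remarks}\label{se:conclude}

Inequality~\eqref{eq:final} also gives information about almost extremal configurations. Fix $k$ and a large $d$, let $n\to\infty$, and suppose that $S$ attains $\lambda(d,2^{d-k})$ in the limit. Then $\sigma\to0$, and thus $\eps\to0$ and $R_0\to0$. So the density of $S$ tends to $2^{-k}$. Moreover, by~\eqref{eq:AF}, almost every vertex of $S$ has $o(n)$ neighbours in $S$, and almost every other vertex has $n/(2^k-1)+o(n)$ of them.

We have not estimated $d_0$ in Theorem~\ref{th:main}; in particular, our proof does not recover the value of $\lambda(4,2)$ from~\cite{BP}. That value and Theorem~\ref{th:quarter} make it natural to ask whether $\lambda(d,2^{d-k})=\pi(d,k)$ for all $d>k\ge2$. The first open case is $\lambda(5,4)$. For $d=k\ge3$ the equality fails, as is noted in~\cite{BP}.

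The case $d=k=2$, that is, whether $\lambda(2,1)=2/3$, remains open. Here~\eqref{eq:second} and Lemma~\ref{lm:dense} give $b\ge\E G_2^2-\E(G_2^2-1)_+\ge\frac13-\frac29\eps$. So any construction that improves on $2/3$ must have density bounded away from $1/4$ from above.

\end{document}
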